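\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GW}{\mathsf D}
\newcommand{\EGW}{\mathsf S}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}

\begin{document}

\title[A Short Proof of the Gromov-Wasserstein Sample Complexity]{Gromov-Wasserstein Distances:\\ Moment Bodies, Regression, and a Short Proof of the Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
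Zhang, Goldfeld, Mroueh, and Sriperumbudur proved that the plug-in estimate of the squared quadratic Gromov-Wasserstein (GW) distance between compactly supported distributions on $\R^{d_x}$ and $\R^{d_y}$ converges at the rate $n^{-2/\max\{d,4\}}$, where $d=\min\{d_x,d_y\}$, with a logarithmic factor when $d=4$. They also showed that this exponent is sharp. We give a short proof of both bounds. For the upper bound, we view GW as the minimum of a fixed quadratic form over the convex body of moments of couplings. A nearest-point projection compares two such bodies, so no dual form of GW, centering of the samples, or marginal moment analysis is needed. For the lower bound, a least-squares identity and a union bound replace the analysis of the Wasserstein Procrustes distance. The same viewpoint, with a variance computation in place of chaining, recovers the parametric rate for entropic GW, with a better dependence on the regularization parameter.
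\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Wasserstein (GW) distance \cite{Mem11,Stu12} compares distributions on different spaces by asking how well a coupling can preserve pairwise distances. For $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$, its quadratic version is
\begin{equation}\label{eq:GW}
\GW(\mu,\nu)^2:=\inf_{\pi\in\Pi(\mu,\nu)}Q(\pi),\qquad
Q(\pi):=\iint\big(\|x-x'\|^2-\|y-y'\|^2\big)^2\,d\pi(x,y)\,d\pi(x',y'),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings. The main theorem of Zhang, Goldfeld, Mroueh, and Sriperumbudur \cite[Theorem 3]{ZGMS} determines the rate at which $\GW^2$ is estimated by plugging in empirical measures. (Result numbers refer to the arXiv version of that paper.)

Their upper bound splits $\GW^2$ into a marginal term and a coupling term, and writes the latter as a minimum of optimal transport (OT) costs. The split requires centered measures, so the error has three parts, which are estimated separately: the marginal term, the coupling term, and the bias from centering the samples. Their lower bound uses an optimal Gromov-Monge map between two balls, a comparison of GW with the Wasserstein Procrustes distance, a concentration bound uniform over the orthogonal group, and quantization estimates. This paper shows that most of these steps can be avoided.

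\subsection{Contribution}
The objective $Q(\pi)$ is a fixed quadratic form in finitely many moments of $\pi$. As $\pi$ ranges over $\Pi(\mu,\nu)$, the vector of these moments fills a compact convex set, which we call the \emph{moment body}. The GW value is Lipschitz in this body for the Hausdorff distance, and minimizing a linear function over the body is an OT problem. The GW error is therefore at most a supremum of OT errors, with no remainder terms (Proposition \ref{prop:GW}). We finish with the usual covering argument for OT potentials, which is the one part of the proof in \cite{ZGMS} that we retain.

For the lower bound we take $\mu=\nu$. A least-squares identity shows that, under a coupling with small $Q$, the point $y$ is nearly an affine function of $x$ (Lemma \ref{lem:reg}). Once a matching of two samples is fixed, the affine images of the first sample form a linear subspace of bounded dimension. A volume estimate and a union bound show that the second sample is far from all these subspaces.

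We also prove the entropic counterpart \cite[Theorem 2]{ZGMS}, which is not needed for the main theorem. No result of \cite{ZGMS} is used anywhere.

\subsection{Literature Review}
The reduction of GW to a low-dimensional convex set that is accessed through OT problems was used for global optimization by Ryner, Kronqvist, and Karlsson \cite{RKK23}, and by Soubrier, Woollard, Warren, and Dao Duc \cite{SWWD26}. The latter authors also derive empirical rates, which are slower than those of \cite{ZGMS}, and they point to the variational formula as the source of the faster rates. Our observation is that convexity of the moment body already suffices.

Variational formulas underlie the extensions of \cite{ZGMS} to unbounded supports \cite{KW25}, to even exponents \cite{Pal26}, and to unsquared distances \cite{LOW26a}. Leung, Okada, and Wong \cite{LOW26b} avoid such a formula by linearizing repeatedly along the segment joining the two pairs of marginals, and passing to the limit of small steps. Their upper and lower bounds cover far more general exponents than ours. In the quadratic case, a single projection replaces this iteration.

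The covering argument rests on the entropy of convex functions \cite{Bro76}, which was applied to OT costs in \cite{CRL20}. Its adaptation to the smaller dimension is due to \cite{HSM22}, and \cite{GH23} noted that this applies to GW. Lemma \ref{lem:reg} plays the role of the Procrustes comparison \cite[Lemma 1]{ZGMS}. In the entropic case, we borrow the use of Sobolev balls from \cite{GCB19}. The random tail parameter and the device of changing one marginal at a time come from \cite{MNW19}.

\subsection{Organization}
Section \ref{sec:back} lists the classical facts that we use. Sections \ref{sec:GW} and \ref{sec:EGW} state the results for GW and entropic GW, and Section \ref{sec:proofs} proves them. Section \ref{sec:out} discusses the scope of the method. The Appendix gives a short proof of the entropy bound for convex functions.

\subsection{Notation}
We write $B_d$ for the closed Euclidean unit ball, $\cP(\cX)$ for the Borel probability measures on $\cX$, and $\rho f:=\int f\,d\rho$. The covering number of a class $\cH$ at radius $\delta$ in the supremum norm is $N(\delta,\cH)$. Constants denoted by $C$ or hidden in $\lesssim$ depend only on $d_x$ and $d_y$. The empirical measures $\hat\mu_n,\hat\nu_n$ are formed from independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$, with $n\ge2$. Throughout,
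\[
d:=d_x\wedge d_y,\qquad r_n:=n^{-2/(d\vee4)}(\log n)^{\mathbf 1_{\{d=4\}}}.
\]

\section{Background and Preliminaries}\label{sec:back}

\subsection{Classical and Entropic Optimal Transport}
For a continuous cost $c$ and $\eps>0$, let
\[
\OT_c(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\pi c,\qquad
\OT_{c,\eps}(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\big\{\pi c+\eps\KL(\pi\|\mu\otimes\nu)\big\},
\]
where $\KL$ is the Kullback-Leibler divergence. On compact spaces, Kantorovich duality \cite[Theorem 5.10]{Vil09} states that $\OT_c(\mu,\nu)$ is the supremum of $\mu\varphi+\nu\psi$ over continuous functions with $\varphi(x)+\psi(y)\le c(x,y)$.

Suppose that $\mu,\nu$ have finite fourth moments and that $|c|$ is at most a multiple of $1+\|x\|^4+\|y\|^4$. Then there are potentials $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$ such that $\OT_{c,\eps}(\mu,\nu)=\mu\varphi+\nu\psi$ and, almost everywhere,
\begin{equation}\label{eq:sch}
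\varphi(x)=-\eps\log\int e^{(\psi(y)-c(x,y))/\eps}d\nu(y),\qquad
\psi(y)=-\eps\log\int e^{(\varphi(x)-c(x,y))/\eps}d\mu(x).
\end{equation}
See \cite[Section 4]{Nut22} for $c\ge0$. The general case follows by adding a multiple of $1+\|x\|^4+\|y\|^4$ to the cost.

\subsection{Classical and Entropic Gromov-Wasserstein Distance}
The distance $\GW$ is invariant under isometric embeddings of either marginal, and it satisfies the triangle inequality \cite{Stu12}. Dilating both marginals by $\lambda$ multiplies $\GW^2$ by $\lambda^4$. The entropic GW cost is
\[
\EGW_\eps(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\big\{Q(\pi)+\eps\KL(\pi\|\mu\otimes\nu)\big\}.
\]

The integrand in \eqref{eq:GW} is a polynomial, so it can be written as $\sum_{i,j}a_{ij}\Phi_i(x,y)\Phi_j(x',y')$, where $\Phi=(\Phi_1,\dots,\Phi_m)$ lists the monomials that occur. These have degree at most four, and those involving both $x$ and $y$ have degree at most two in each. Thus
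\begin{equation}\label{eq:moments}
Q(\pi)=F(\pi\Phi)
\end{equation}
for a quadratic form $F$ on $\R^m$ that depends only on $d_x,d_y$. We never need its coefficients. For $\theta\in\R^m$, define the cost $c_\theta:=\langle\theta,\Phi\rangle$.

\subsection{Covering Numbers}
Let $\cC_d$ be the class of convex $1$-Lipschitz functions on $B_d$ that vanish at the origin. Bronshtein's bound \cite{Bro76}, which we reprove in the Appendix, is
\begin{equation}\label{eq:bron}
\log N(\delta,\cC_d)\lesssim\delta^{-d/2},\qquad\delta>0.
\end{equation}
We also use Dudley's entropy integral (see \cite[Theorem 16]{vLB04}, combined with symmetrization). If $\cH$ is a class of continuous functions bounded by $b$ on a compact space, and $\hat\rho_n$ is the empirical measure of $n$ i.i.d.\ samples from $\rho$, then
\begin{equation}\label{eq:dudley}
\E\sup_{h\in\cH}|(\hat\rho_n-\rho)h|\lesssim a+\frac1{\sqrt n}\int_a^b\sqrt{\log\big(2N(\delta,\cH)\big)}\,d\delta,\qquad 0<a\le b.
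\end{equation}

\section{Gromov-Wasserstein Distance}\label{sec:GW}

\subsection{Stability}
The following inequality is all that the upper bound needs to know about GW.

\begin{proposition}[Reduction to OT]\label{prop:GW}
For $\mu,\mu'\in\cP(B_{d_x})$ and $\nu,\nu'\in\cP(B_{d_y})$,
\[
\big|\GW(\mu,\nu)^2-\GW(\mu',\nu')^2\big|\lesssim\sup_{\|\theta\|\le1}\big|\OT_{c_\theta}(\mu,\nu)-\OT_{c_\theta}(\mu',\nu')\big|.
\]
\end{proposition}

\begin{proof}
The moment bodies $K:=\{\pi\Phi:\pi\in\Pi(\mu,\nu)\}$ and $K':=\{\pi\Phi:\pi\in\Pi(\mu',\nu')\}$ are compact and convex. They lie in a fixed ball, on which $F$ is $C$-Lipschitz. Let $a$ minimize $F$ over $K$, and let $b$ be the point of $K'$ nearest to $a$. By \eqref{eq:moments},
\[
\GW(\mu',\nu')^2-\GW(\mu,\nu)^2\le F(b)-F(a)\le C\|b-a\|.
\]
If $b\ne a$, put $\theta:=(b-a)/\|b-a\|$. By convexity, $b$ minimizes $\langle\theta,\cdot\rangle$ over $K'$. Hence
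\[
\|b-a\|=\langle\theta,b\rangle-\langle\theta,a\rangle\le\OT_{c_\theta}(\mu',\nu')-\OT_{c_\theta}(\mu,\nu).
\]
Exchanging the two pairs completes the proof.
\end{proof}

\subsection{Sample Complexity}

\begin{theorem}[GW sample complexity]\label{thm:GW}
Let $\cX\subset\R^{d_x}$ and $\cY\subset\R^{d_y}$ be compact sets of diameter at most $R$. Let $\widehat\GW_n$ denote either $\GW(\hat\mu_n,\nu)$ or $\GW(\hat\mu_n,\hat\nu_n)$. For all $(\mu,\nu)\in\cP(\cX)\times\cP(\cY)$,
\[
\E\big|\GW(\mu,\nu)^2-\widehat\GW_n^2\big|\lesssim R^4r_n.
\]
If $\GW(\mu,\nu)>0$, then also $\E|\GW(\mu,\nu)-\widehat\GW_n|\lesssim R^4r_n/\GW(\mu,\nu)$.

Conversely, if $\cX$ and $\cY$ each contain a ball of radius $R_0$, then for all large $n$,
\[
\sup_{(\mu,\nu)\in\cP(\cX)\times\cP(\cY)}\E\big|\GW(\mu,\nu)^2-\widehat\GW_n^2\big|\gtrsim R_0^4\,n^{-2/(d\vee4)}.
\]
\end{theorem}

\begin{remark}[Comparison to the original statement]
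The upper bounds imply those of \cite[Theorem 3]{ZGMS}, which have $1+R^4$ in place of $R^4$ and, in the one-sample case, $d_x$ in place of $d$. The lower bounds printed there need two qualifications. First, some condition on $\cX,\cY$ is necessary, since the error vanishes for singletons. The proof in \cite{ZGMS} uses balls, as noted in \cite{LOW26b}. Second, the one-sample lower bound is printed with the exponent $2/(d_x\vee4)$, but is proved for $d_x\le d_y$. That exponent agrees with ours unless $d_x>d_y\vee4$, in which case our upper bound shows that it cannot hold.
\end{remark}

The lower bound rests on the next lemma.

\begin{lemma}[GW vs.\ linear regression]\label{lem:reg}
Let $(X,Y)\sim\pi$ have finite fourth moments, and let $\Sigma$ be the covariance matrix of $Y$. Then
\[
Q(\pi)\ge4\lambda_{\min}(\Sigma)\min_{\bA\in\R^{d_y\times d_x},\,b\in\R^{d_y}}\E\|Y-\bA X-b\|^2.
\]
\end{lemma}

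\begin{proof}
By translation, assume $\E X=0$ and $\E Y=0$. Let $\xi=Y-\bA X$ be the least-squares residual, so that $\E\xi=0$, $\E[\xi X^\intercal]=0$, and $\E[\xi Y^\intercal]=\E[\xi\xi^\intercal]$. Take an independent copy $(X',Y')$ and set
\[
H:=\|X-X'\|^2-\|Y-Y'\|^2,\qquad T:=\langle\xi,Y'\rangle.
\]
The variable $T$ has conditional mean zero given $(X,Y)$, and also given $(X',Y')$. So only the cross terms of $H$ contribute to $\E[HT]$, and
\[
\E[HT]=2\E[\langle Y,Y'\rangle T]-2\E[\langle X,X'\rangle T]=2\E[\xi^\intercal\Sigma\xi]-0=2\E T^2.
\]
Expanding $\E(H-2T)^2\ge0$ gives $Q(\pi)=\E H^2\ge4\E T^2\ge4\lambda_{\min}(\Sigma)\E\|\xi\|^2$.
\end{proof}

\section{Entropic Gromov-Wasserstein Distance}\label{sec:EGW}

\subsection{Stability}
In the presence of the entropy term, the projection is replaced by a minimax exchange.

\begin{proposition}[Reduction to entropic OT]\label{prop:EGW}
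Let $\mu,\mu',\nu,\nu'$ have finite fourth moments. Suppose that $F$ is $L$-Lipschitz on a set containing $\pi\Phi$ for all $\pi\in\Pi(\mu,\nu)\cup\Pi(\mu',\nu')$. Then
\[
\big|\EGW_\eps(\mu,\nu)-\EGW_\eps(\mu',\nu')\big|\le\sup_{\|\theta\|\le L}\big|\OT_{c_\theta,\eps}(\mu,\nu)-\OT_{c_\theta,\eps}(\mu',\nu')\big|.
\]
\end{proposition}

\begin{proof}
Let $\pi\in\Pi(\mu,\nu)$ and $\pi'\in\Pi(\mu',\nu')$ range over couplings with finite $\KL$ terms. For each $\pi$,
\begin{align*}
\EGW_\eps(\mu',\nu')&\le Q(\pi)+\inf_{\pi'}\max_{\|\theta\|\le L}\big\{\pi'c_\theta-\pi c_\theta+\eps\KL(\pi'\|\mu'\otimes\nu')\big\}\\
&=Q(\pi)+\max_{\|\theta\|\le L}\big\{\OT_{c_\theta,\eps}(\mu',\nu')-\pi c_\theta\big\}\\
&\le Q(\pi)+\eps\KL(\pi\|\mu\otimes\nu)+\sup_{\|\theta\|\le L}\big\{\OT_{c_\theta,\eps}(\mu',\nu')-\OT_{c_\theta,\eps}(\mu,\nu)\big\}.
\end{align*}
The equality is Fan's minimax theorem \cite{Fan53}, which applies to a real function that is convex in one variable, and concave and continuous in another that ranges over a compact convex set. Take the infimum over $\pi$, and then exchange the two pairs.
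\end{proof}

\subsection{Sample Complexity}

\begin{theorem}[Entropic GW sample complexity]\label{thm:EGW}
Let $\eps,\sigma>0$, and suppose that $\int e^{\|z\|^4/(2\sigma^2)}d\rho(z)\le2$ for $\rho=\mu$ and $\rho=\nu$. Then
\begin{align*}
\E\big|\EGW_\eps(\mu,\nu)-\EGW_\eps(\hat\mu_n,\nu)\big|&\lesssim\sigma^2(1+\sigma^2/\eps)^{d_x+1}n^{-1/2},\\
\E\big|\EGW_\eps(\mu,\nu)-\EGW_\eps(\hat\mu_n,\hat\nu_n)\big|&\lesssim\sigma^2(1+\sigma^2/\eps)^{(d_x\vee d_y)+1}n^{-1/2}.
\end{align*}
\end{theorem}

\begin{remark}[Comparison to the original statement]
For $k=d_x$ or $k=d_x\vee d_y$, the prefactor is $\lesssim\sigma^2+\eps(\sigma/\sqrt\eps)^{2k+4}$. This is $\lesssim1+\sigma^4+\eps\big(1+(\sigma/\sqrt\eps)^{9\lceil k/2\rceil+11}\big)$, which is the prefactor in \cite[Theorem 2]{ZGMS}.
\end{remark}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:GW}}\leavevmode

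\medskip\noindent\textbf{Upper bounds.}
Translate and dilate so that $\cX\subset B_{d_x}$ and $\cY\subset B_{d_y}$. This accounts for the factor $R^4$. We bound the error when either or both marginals are estimated, so we may assume $d=d_x\le d_y$.

Since $\Phi$ is polynomial, there is a $\kappa\ge1$, depending only on $d_x,d_y$, such that the following holds on $B_{d_x}\times B_{d_y}$: $\|\Phi\|\le\kappa$, and for $\|\theta\|\le1$ the function $c_\theta(\cdot,y)$ is $\kappa$-Lipschitz and $c_\theta(\cdot,y)-\kappa\|\cdot\|^2$ is concave. Let $\cF$ be the class of $\kappa$-Lipschitz functions $f$ on $B_d$ with $f(0)=0$ and $f-\kappa\|\cdot\|^2$ concave. Set
\[
f^\theta(y):=\inf_{x\in B_d}\{c_\theta(x,y)-f(x)\},\qquad\cG:=\{f^\theta:f\in\cF,\ \|\theta\|\le1\}.
\]

\smallskip\noindent(i) \underline{Potentials.}
Given a pair $(\varphi,\psi)$ that is admissible for $c_\theta$ in Kantorovich duality, put $f:=\min_{y\in B_{d_y}}\{c_\theta(\cdot,y)-\psi(y)\}$. Then $(f,f^\theta)$ is admissible, $f\ge\varphi$, and $f^\theta\ge\psi$. Minima preserve Lipschitz bounds and concavity, so $f-f(0)\in\cF$. Hence $\OT_{c_\theta}(\mu,\nu)=\sup_{f\in\cF}\{\mu f+\nu f^\theta\}$ for all marginals on the two balls. Proposition \ref{prop:GW} now gives
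\begin{equation}\label{eq:ipm}
\big|\GW(\mu,\nu)^2-\GW(\mu',\nu')^2\big|\lesssim\sup_{f\in\cF}|(\mu-\mu')f|+\sup_{g\in\cG}|(\nu-\nu')g|.
\end{equation}

\smallskip\noindent(ii) \underline{Covering.}
We have $\cF\subset\kappa\|\cdot\|^2-3\kappa\,\cC_d$, and
\[
\|f_1^{\theta_1}-f_2^{\theta_2}\|_\infty\le\|f_1-f_2\|_\infty+\kappa\|\theta_1-\theta_2\|.
\]
The unit ball of $\R^m$ is covered by $(1+2/\delta)^m$ balls of radius $\delta$. Together with \eqref{eq:bron}, this gives $\log N(\delta,\cF)+\log N(\delta,\cG)\lesssim\delta^{-d/2}$ for $\delta\le2\kappa$. Both classes are bounded by $2\kappa$. By \eqref{eq:dudley}, for $\mu'=\hat\mu_n$ and $\nu'=\hat\nu_n$ each supremum in \eqref{eq:ipm} has expectation
\[
\lesssim n^{-2/d}+\frac1{\sqrt n}\int_{n^{-2/d}}^{2\kappa}\delta^{-d/4}\,d\delta\lesssim r_n.
\]
This proves the bounds for $\GW^2$. Those for $\GW$ follow from $|s-t|\le|s^2-t^2|/s$, valid for $s>0$ and $t\ge0$.

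\medskip\noindent\textbf{Lower bounds.}
An isometric copy of the cube $[0,R_0/\sqrt d]^d$ fits in both $\cX$ and $\cY$. By scaling, it suffices to exhibit pairs of distributions on $[0,1]^d$ with errors $\gtrsim n^{-1/2}$ and $\gtrsim n^{-2/d}$.

\smallskip\noindent(i) \underline{The rate $n^{-1/2}$.}
As in \cite{Pal26,LOW26b}, take $\mu=\frac34\delta_0+\frac14\delta_{e_1}$ and $\nu=\delta_0$. Both estimators satisfy $\widehat\GW_n^2=2\hat p(1-\hat p)$, where $\hat p=\hat\mu_n(\{e_1\})$. By the delta method, $\sqrt n\,(\widehat\GW_n^2-\GW(\mu,\nu)^2)$ converges in law to $\mathcal N(0,3/16)$. The expected error is therefore $\gtrsim n^{-1/2}$ for large $n$.

\smallskip\noindent(ii) \underline{The rate $n^{-2/d}$, two samples.}
Let $\mu=\nu$ be uniform on $[0,1]^d$, so that $\GW(\mu,\nu)=0$. Condition on $X_1,\dots,X_n$. The vector $\mathbf Y:=(Y_1,\dots,Y_n)$ is uniform on $[0,1]^M$, where $M:=nd$. For each of the $n^n$ maps $I$ from $\{1,\dots,n\}$ to itself, the set
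\[
V_I:=\big\{(\bA X_{I(j)}+b)_{j=1}^n:\bA\in\R^{d\times d},\ b\in\R^d\big\}
\]
is a linear subspace of $\R^M$ of dimension at most $\ell:=d(d+1)$. For every $\pi\in\Pi(\hat\mu_n,\hat\nu_n)$ and all $\bA,b$,
\begin{equation}\label{eq:match}
\int\|y-\bA x-b\|^2d\pi\ge\frac1n\sum_{j=1}^n\min_i\|Y_j-\bA X_i-b\|^2\ge\frac1n\min_I\operatorname{dist}(\mathbf Y,V_I)^2.
\end{equation}

Put $t:=n^{-2/d}/144$, and let $P$ be the orthogonal projection onto $V_I$. Since $\|\mathbf Y\|^2\le M$, the event $\operatorname{dist}(\mathbf Y,V_I)^2\le nt$ places $\mathbf Y$ in the ellipsoid
\[
\big\{z\in\R^M:\|Pz\|^2+\|z-Pz\|^2/t\le2M\big\}.
\]
The ball of radius $\sqrt{2M}$ in $\R^M$ has volume at most $(4\pi e)^{M/2}\le6^M$, so this ellipsoid has volume at most $6^Mt^{(M-\ell)/2}$. By a union bound, the right side of \eqref{eq:match} is at most $t$ with probability at most
\[
n^n\,6^Mt^{(M-\ell)/2}=12^{\ell}\,n^{d+1}\,2^{-nd}\longrightarrow0.
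\]
By the law of large numbers, the smallest eigenvalue of the covariance matrix of $\hat\nu_n$ tends to $1/12$. Lemma \ref{lem:reg} thus gives $\GW(\hat\mu_n,\hat\nu_n)^2\ge t/4$ with probability tending to one. Hence $\E\,\GW(\hat\mu_n,\hat\nu_n)^2\gtrsim n^{-2/d}$ for large $n$.

\smallskip\noindent(iii) \underline{The rate $n^{-2/d}$, one sample.}
For the same pair $\mu=\nu$, the triangle inequality gives
\[
\E\,\GW(\hat\mu_n,\hat\nu_n)^2\le2\E\,\GW(\hat\mu_n,\nu)^2+2\E\,\GW(\nu,\hat\nu_n)^2=4\E\,\GW(\hat\mu_n,\nu)^2.
\]
So the one-sample bound follows from (ii).\qed

\subsection{Proof of Theorem \ref{thm:EGW}}
Dilating by $\sigma^{-1/2}$ divides both $\EGW_\eps$ and $\eps$ by $\sigma^2$, so we may assume $\sigma=1$. Put $\Lambda:=1+1/\eps$. We change one marginal at a time. By symmetry, it suffices to show that
\begin{equation}\label{eq:goal}
\E\big|\EGW_\eps(\mu,\beta)-\EGW_\eps(\hat\mu_n,\beta)\big|\lesssim\Lambda^{d_x+1}n^{-1/2},\qquad\beta\in\{\nu,\hat\nu_n\}.
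\end{equation}
Define
\[
w(z):=1+\|z\|^2,\qquad s:=\lfloor d_x/2\rfloor+1,\qquad\tau:=\log\sum_{\rho=\mu,\hat\mu_n,\nu,\hat\nu_n}\int e^{\|z\|^4/2}d\rho(z).
\]
Then $\tau\ge1$ and $\E e^\tau\le8$. By Jensen's inequality, all four measures have fourth moment at most $2\tau$, so Proposition \ref{prop:EGW} applies with $L=C\tau$. Fix $\|\theta\|\le L$ and write $c_\theta=u(x)+v(y)+c(x,y)$, where $c$ collects the mixed monomials. For every multi-index $\gamma$, we have $|D^\gamma u|\lesssim\tau w(x)^2$ and $|D_x^\gamma c|\lesssim\tau w(x)w(y)$.

\smallskip\noindent(i) \underline{Potentials.}
Let $(\alpha,\alpha')$ be $(\mu,\hat\mu_n)$ or $(\hat\mu_n,\mu)$. Take potentials $(\varphi,\psi)$ for $\OT_{c,\eps}(\alpha,\beta)$ with $\alpha\varphi=0$, so that $\beta\psi=\OT_{c,\eps}(\alpha,\beta)\ge-C\tau^2$. Define $\varphi$ at every $x$ by the first equation in \eqref{eq:sch}. Jensen's inequality in the two equations gives
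\[
\psi(y)\le C\tau^2w(y)\quad\beta\text{-a.e.},\qquad\varphi(x)\le C\tau^2w(x).
\]
The first bound and the tails of $\beta$ show that $\varphi$ is finite and smooth, and they justify differentiation under the integral sign.

The probability measure $\beta_x(dy):=e^{(\varphi(x)+\psi(y)-c(x,y))/\eps}\beta(dy)$ has density at most $e^{tw(y)}$ with respect to $\beta$, where $t:=C\tau^2\Lambda w(x)\ge\tau$. Since $tw\le2t^2+w^2/8$,
\[
\int e^{w^2/8}d\beta_x\le e^{2t^2}\int e^{w^2/4}d\beta\le e^{4t^2}.
\]
By Markov's inequality, $\beta_x(w^j)\lesssim t^j$ for $j\le s$.

Next, $\partial_i\varphi=\beta_x(\partial_ic)$, and $\partial_i\beta_x(g)=\beta_x(\partial_ig)-\eps^{-1}\operatorname{Cov}_{\beta_x}(g,\partial_ic)$ for polynomials $g$, where $\partial_i=\partial/\partial x_i$. By induction, a derivative of $\varphi$ of order $k\in[1,s]$ is a sum of boundedly many terms. Each term is $\pm\eps^{1-j}$ times a product of $\beta_x$-integrals of products of $x$-derivatives of $c$, with $j\le k$ such derivatives in total. Its absolute value is thus
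\[
\lesssim\eps^{1-j}\big(\tau w(x)t\big)^j\lesssim\Lambda^{2j-1}\big(\tau^3w(x)^2\big)^j.
\]
Since $2s-1\le d_x+1$, it follows that
\[
f:=u+\varphi-\varphi(0)\in C\tau^{3s}\Lambda^{d_x+1}\cH,\qquad
\cH:=\big\{h\in C^s(\R^{d_x}):|D^\gamma h|\le w^{3s}\text{ for }|\gamma|\le s\big\}.
\]
Here the bound for $\gamma=0$ comes from integrating the gradient.

\smallskip\noindent(ii) \underline{Comparison.}
For $\pi'\in\Pi(\alpha',\beta)$, nonnegativity of $\KL\big(\pi'\,\|\,\alpha'(dx)\beta_x(dy)\big)$ reads
\[
\pi'c+\eps\KL(\pi'\|\alpha'\otimes\beta)\ge\alpha'\varphi+\beta\psi.
\]
Hence $\OT_{c_\theta,\eps}(\alpha,\beta)-\OT_{c_\theta,\eps}(\alpha',\beta)\le(\alpha-\alpha')f$. This holds for both orderings and all $\|\theta\|\le L$, so
\begin{equation}\label{eq:EGWsup}
\big|\EGW_\eps(\mu,\beta)-\EGW_\eps(\hat\mu_n,\beta)\big|\lesssim\tau^{3s}\Lambda^{d_x+1}\sup_{h\in\cH}|(\hat\mu_n-\mu)h|.
\end{equation}

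\smallskip\noindent(iii) \underline{Variance computation.}
Let $W:=w^{3s+d_x}$. For $h\in\cH$, the derivatives of $h/W$ of order at most $s$ are $\lesssim w^{-d_x}$, so $h/W$ has bounded Sobolev $H^s$ norm. Fourier inversion for $h/W$ and the Cauchy-Schwarz inequality give
\[
\sup_{h\in\cH}|(\hat\mu_n-\mu)h|^2\lesssim\int_{\R^{d_x}}\big|(\hat\mu_n-\mu)\big(We^{\mathrm i\langle\zeta,\cdot\rangle}\big)\big|^2\,w(\zeta)^{-s}\,d\zeta.
\]
For each $\zeta$, the squared factor has expectation at most $\mu(W^2)/n\lesssim1/n$. The weight $w^{-s}$ is integrable because $2s>d_x$. Since $\E\tau^{6s}\lesssim1$, applying the Cauchy-Schwarz inequality to \eqref{eq:EGWsup} proves \eqref{eq:goal}.\qed

\section{Outlook and Concluding Remarks}\label{sec:out}

The upper bound of Theorem \ref{thm:GW} used only that the objective is a locally Lipschitz function of finitely many polynomial moments of the coupling. The same proof therefore gives the rate $r_n$ for the even-order functionals of \cite{Pal26}. For compactly supported marginals, it also gives this rate for the squared multilinear distances of \cite{SWWD26}, including the nonconcave ones. In both cases the constant depends on the functional and on the supports. The moment body is no longer finite-dimensional for the general exponents of \cite{LOW26b}, and our argument does not cover them. It also leaves in place the logarithmic gap at $d=4$.

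\appendix
\section{Proof of the Entropy Bound \eqref{eq:bron}}

The bound is classical, and we include a proof so that the exponent $2/d$ is not taken on citation. The smoothing step is the analogue for functions of passing to a parallel convex body \cite{Dud74,Bro76}. The counting step follows \cite{KT59}.

Extend $f\in\cC_d$ to a convex $1$-Lipschitz function on $\R^d$ by $x\mapsto\min_{v\in B_d}\{f(v)+\|x-v\|\}$. Consider its Moreau envelope
\[
e(z):=\min_{v\in\R^d}\{f(v)+\|v-z\|^2\}.
\]
Then $e$ is convex, $e-\|\cdot\|^2$ is concave, and $|e(z)|\le\|z\|+1/4$. Let $x\in B_d$, and let $p$ be a subgradient of $f$ at $x$, so that $\|p\|\le1$. Inserting $f(v)\ge f(x)+\langle p,v-x\rangle$ in the definition of $e$ gives the first of the inequalities
\[
f(x)-\|z-x-p/2\|^2\le e(z)-\|x-z\|^2\le f(x),
\]
and taking $v=x$ gives the second.

For an integer $k\ge1$, let $G:=k^{-1}\mathbb Z^d\cap[-2,2]^d$. Some point of $G$ is within $\sqrt d/(2k)$ of $x+p/2$. Hence $\max_{z\in G}\{e(z)-\|x-z\|^2\}$ lies in $[f(x)-d/(4k^2),f(x)]$. The integers $\lfloor k^2e(z)\rfloor$, $z\in G$, therefore determine $f$ on $B_d$ up to $(1+d/4)/k^2$.

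Split $G$ into $(4k+1)^{d-1}$ lines parallel to the first axis. On each line, the first two integers have at most $Ck^2$ possible values each. The second differences of $k^2e$ along the line lie in $[0,2]$, so those of the integers lie in $\{-1,0,1,2,3\}$. The logarithm of the number of possible arrays is thus at most
\[
(4k+1)^{d-1}\big(2\log(Ck^2)+4k\log5\big)\lesssim k^d.
\]
Taking $k=\lceil\sqrt{(1+d/4)/\delta}\,\rceil$ proves \eqref{eq:bron} for $\delta<1$. For $\delta\ge1$, one ball suffices.\qed

\end{document}
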